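\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fS}{\mathfrak{S}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gHom}{\underline{Hom}}
\DeclareMathOperator{\gExt}{\underline{Ext}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\qgr}{qgr}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

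\title[Cluster Tilting for Noncommutative Quadrics]
{A Direct Approach to Cluster Tilting for Noncommutative Isolated Quadric Hypersurface Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Li, and Wu proved that a noncommutative isolated quadric hypersurface singularity of dimension $d\geq 2$ with a graded $(d-1)$-cluster tilting module exists exactly when $d-1$ is a power of $2$. We give a short proof by counting degrees in linear matrix factorizations. It uses neither the even Clifford algebra nor any derived equivalence. It also gives more: a graded $m$-cluster tilting module occurs in dimension $d$ exactly when $m$ divides $2^d$, and one algebra in each dimension realizes every such $m$. The same method recovers their classification of the surface singularities, without tilting theory or preprojective algebras.
\end{abstract}

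\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Cluster tilting modules connect Cohen--Macaulay representation theory with resolutions of singularities \cite{Iya07}. Over an Artin--Schelter Gorenstein isolated singularity of dimension $d\geq2$, the graded $(d-1)$-cluster tilting modules are the Cohen--Macaulay generators whose endomorphism algebras are noncommutative resolutions \cite{LSW26}. One would therefore like to know when they exist.

Quadrics are a natural test case. Buchweitz, Eisenbud, and Herzog \cite{BEH87} described the Cohen--Macaulay modules over a commutative quadric through its even Clifford algebra. Smith and Van den Bergh \cite{SV13} and Mori and Ueyama \cite{MU22} carried this over to a noncommutative quadric $A$. They used Koszul duality to construct a finite-dimensional algebra $C(A)$ whose derived category is the stable category of graded Cohen--Macaulay $A$-modules. They also showed that $A$ is an isolated singularity exactly when $C(A)$ is semisimple. See \cite{HY24,Goe26} for further work on $C(A)$.

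Fix an algebraically closed field $\kk$ of characteristic different from $2$. Our purpose is to give a simple proof of the following theorem. Its last assertion is the theorem of Chen, Li, and Wu \cite[Thm.~1.2]{CLW26}.

\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:intro}
Let $d\geq2$ and $m\geq1$. Some noncommutative isolated quadric hypersurface singularity of dimension $d$ has a graded $m$-cluster tilting module if and only if $m$ divides $2^d$. For $m=d-1$, this happens if and only if $d=2^n+1$ with $n\geq0$.
\end{theorem}

The only earlier proof for $m=d-1$ known to us is that of \cite{CLW26}. It rests on the derived equivalence and the semisimplicity theorem above, on the correspondence between indecomposable modules and simple $C(A)$-modules, and on \cite[Thm.~6.6]{LSW26}. Its examples also need the results of \cite{HU22,Uey23} on skew quadrics.

In Section~\ref{sec:CM}, we replace these inputs by one computation: if $Y$ is the cokernel of a linear matrix factorization of rank $r$, then $\gExt^q(\kk,Y)\cong\kk(q)^r$ for $q\geq d$. Such modules form an abelian category. Let $\Sigma$ be the set of its simple objects, and write $r(X)$ for the rank.

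\begin{proposition}[Proposition~\ref{prop:key}]\label{prop:intro}
Every noncommutative quadric hypersurface singularity of dimension $d\geq2$ satisfies $\sum_{X\in\Sigma}r(X)^2\leq2^d$. Equality holds exactly for the isolated ones.
\end{proposition}

This statement is a form of the semisimplicity theorem \cite[Thm.~5.5]{MU22}. What we contribute is a direct proof, which also yields all Cohen--Macaulay modules in the isolated case and the Ext groups between them.

In Section~\ref{sec:ct}, we deduce Theorem~\ref{thm:intro}. We keep two ideas from \cite[Sec.~4]{CLW26}. The first is to count along the orbits of $\Omega(-)(1)$ on $\Sigma$. The second, which goes back to \cite{MUW26}, is to change these orbits by a twist. Our example is different from theirs. A telescoping sum produces $2^d$ modules of rank one in a single orbit. Proposition~\ref{prop:intro} then shows both that the singularity is isolated and that no member of $\Sigma$ is missing.

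Section~\ref{sec:surface} is not needed for Theorem~\ref{thm:intro}. There we reprove the classification \cite[Thm.~1.5]{CLW26} by reading a presentation of the algebra from its matrix factorizations. Central conics were classified earlier in \cite{HMW26}.

\begin{theorem}[Theorem~\ref{thm:surface}]
Noncommutative isolated quadric surface singularities are classified, up to graded isomorphism, by the conjugacy classes of $\PGL_2(\kk)$ together with those of the symmetric group $\fS_4$.
\end{theorem}

The proof in \cite{CLW26} passes through a tilting object and twisted preprojective algebras. We neither use nor reprove those results.

\section{Preliminaries}

For a noetherian connected graded algebra $A$, the category of finitely generated graded right modules is $\gr(A)$, and $M(j)_i=M_{i+j}$. The symbols $\Hom$ and $\Ext$ refer to this category, and $\gExt^q(M,N)=\bigoplus_j\Ext^q(M,N(j))$. Syzygies $\Omega^i(M)$ are taken in minimal free resolutions. We write $\add(M)$ for the closure of $M$ under shifts, finite direct sums and summands. The functor $\pi\colon\gr(A)\to\qgr(A)$ is the quotient by the finite-dimensional modules. By \cite[Prop.~7.2]{AZ94},
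\begin{equation}\label{eq:AZ}
\Ext^q_{\qgr(A)}(\pi M,\pi N)\cong\varinjlim_s\Ext^q(M_{\geq s},N).
\end{equation}

\subsection{Noncommutative quadric hypersurface singularities}

Throughout, $d\geq2$.

\begin{definition}
Let $S$ be a \emph{quantum polynomial algebra} of dimension $d+1$, that is, a noetherian AS-regular algebra of that dimension with Hilbert series $(1-t)^{-d-1}$. Let $f\in S_2$ be normal and regular. Then $A=S/(f)$ is a \emph{noncommutative quadric hypersurface singularity of dimension $d$}, and a \emph{surface} singularity if $d=2$. It is \emph{isolated} if $\qgr(A)$ has finite global dimension.
\end{definition}

We keep this notation. The algebras $S$ and $A$ are Koszul (\cite[Thm.~5.11]{Smi96}, \cite[Thm.~1.2]{ST01}). So the minimal free resolution of $\kk_A$ has terms $P_i=A(-i)^{b_i}$, where $\sum b_it^i=H_A(-t)^{-1}=(1+t)^d/(1-t)$. In particular,
\begin{equation}\label{eq:betti}
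b_i=2^d\quad\text{for }i\geq d.
\end{equation}
By Rees' Lemma \cite[Prop.~3.4]{Lev92}, $A$ has injective dimension $d$, and
\begin{equation}\label{eq:gor}
\gExt^d(\kk,A)\cong\kk(d-1),\qquad \gExt^q(\kk,A)=0\quad\text{for }q\neq d.
\end{equation}

A module $M\in\gr(A)$ is \emph{Cohen--Macaulay}, written $M\in\CM(A)$, if $\gExt^q(\kk,M)=0$ for $q<d$. Every $d$-th syzygy is Cohen--Macaulay, and $\gExt^q(M,A)=0$ for $M\in\CM(A)$ and $q>0$; see \cite[Secs.~2 and 3.1]{SV13}.

\begin{definition}
A module $M\in\CM(A)$ is \emph{graded $m$-cluster tilting} if the following three conditions on $N\in\CM(A)$ are equivalent: $N\in\add(M)$; $\gExt^q(M,N)=0$ for $0<q<m$; $\gExt^q(N,M)=0$ for $0<q<m$.
\end{definition}

\subsection{Twists}\label{subsec:twist}

Suppose that $f$ is central and is fixed by a graded automorphism $\tau$ of $S$. The twist $S_\tau$ is the graded space $S$ with the product $a*b=a\,\tau^{\deg a}(b)$. It is again a quantum polynomial algebra of dimension $d+1$ \cite[Prop.~5.1 and Thm.~5.11]{Zha96}. The element $f$ is regular in $S_\tau$, and it is normal because $f*a=\tau^2(a)*f$.

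\subsection{Matrix factorizations}

A \emph{matrix factorization} $\Phi$ of rank $r$ consists of $r$-dimensional graded vector spaces $V_i$ for $i\in\ZZ$, with $V_{i+2}=V_i(-2)$, and maps
\[
\Phi_i\colon V_{i+1}\otimes S\to V_i\otimes S
\]
in $\gr(S)$ whose matrices satisfy $\Phi_i\Phi_{i+1}=fI_r$. Each $\Phi_i$ is injective, and $\coker\Phi:=\coker\Phi_0$ is an $A$-module. We call $\Phi$ \emph{reduced} if all entries lie in $S_{\geq1}$. The next lemma is the noncommutative form of Eisenbud's basic facts \cite{Eis80}, and is not special to quadrics.

\begin{lemma}[{\cite[Secs.~2 and 4]{CCKM16}; \cite[Thms.~4.4 and 6.5]{MU21}}]\label{lem:MF}
\leavevmode
\begin{enumerate}
\item The complex $\Phi\otimes_SA$ is exact, and $\coker\Phi\in\CM(A)$.
\item Every Cohen--Macaulay module is the direct sum of a free module and the cokernel of a reduced matrix factorization.
\item Every morphism $\coker\Phi\to\coker\Phi'$ lifts to maps $g_i\colon V_i\otimes S\to V_i'\otimes S$ with $g_i\Phi_i=\Phi'_ig_{i+1}$ for all $i\in\ZZ$.
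\end{enumerate}
\end{lemma}

\section{Cohen--Macaulay modules over noncommutative quadric hypersurface singularities}\label{sec:CM}

Call $\Phi$ \emph{linear} if each $V_i$ is concentrated in degree $i$. Let $\cL\subseteq\gr(A)$ be the full subcategory of modules isomorphic to cokernels of linear factorizations. For $X\in\cL$, the rank of the factorization is $r(X):=\dim X_0$.

For a morphism $g$ in $\cL$, the lifts $g_i$ are scalar matrices, and $g_if=fg_{i+2}$ gives $g_{i+2}=g_i$. They are unique, since $g_0$ is the degree-zero part of $g$ and $\Phi_0'$ is injective. Renumbering the $\Phi_i$ therefore shows that
\[
\rho:=\Omega(-)(1)
\]
is an autoequivalence of $\cL$ that preserves $r$.

Part (1) of the next lemma is obtained from Koszul duality in \cite[Thm.~3.2]{SV13}. Here it is linear algebra.

\begin{lemma}\label{lem:filt}
\leavevmode
\begin{enumerate}
\item $\cL$ is closed under kernels and cokernels in $\gr(A)$, and is an abelian category whose objects have finite length. Let $\Sigma$ be the set of isomorphism classes of its simple objects.
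\item Up to a free summand, every Cohen--Macaulay module has a filtration whose factors, from the bottom up, are $X_1(-a_1),\dots,X_n(-a_n)$ with $X_j\in\Sigma$ and $a_1\leq\dots\leq a_n$.
\item The module $K:=\Omega^d(\kk)(d)$ lies in $\cL$, and $r(K)=2^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Phi$ be a matrix factorization. Suppose that graded subspaces $W_i\subseteq V_i$ satisfy $W_{i+2}=W_i(-2)$ and $\Phi_i(W_{i+1})\subseteq W_i\otimes S$. Since $\Phi_i$ is injective, comparing Hilbert series as $t\to1^-$ gives $\dim W_{i+1}\leq\dim W_i$. By periodicity, these dimensions are all equal. Hence the $W_i$ and the $V_i/W_i$ carry matrix factorizations $\Phi^W$ and $\Phi^{V/W}$. The snake lemma gives an exact sequence
\[
0\to\coker\Phi^W\to\coker\Phi\to\coker\Phi^{V/W}\to0.
\]

(1) Given a morphism $g$ in $\cL$, apply this to the subspaces $\ker g_i$ and to the subspaces $\im g_i$. The two sequences show that the kernel, image and cokernel of $g$ lie in $\cL$. Lengths are bounded by the additive function $r$.

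(2) By Lemma~\ref{lem:MF}(2), we may consider $\coker\Phi$ with $\Phi$ reduced and nonzero. Let $a$ be the least integer such that $(V_i)_{a+i}\neq0$ for some $i$, and put $W_i=(V_i)_{a+i}$ for all $i$. Then $\Phi_i(W_{i+1})\subseteq W_i\otimes S$, because $\Phi$ is reduced. The submodule $\coker\Phi^W$ has the form $L(-a)$ with $0\neq L\in\cL$. The factorization $\Phi^{V/W}$ is zero, or is reduced with a larger value of $a$. Take a composition series of $L$ and induct on the rank.

(3) Write $\Omega^d(\kk)=F\oplus\coker\Phi$, with $F$ free and $\Phi$ reduced of rank $r$. Then $\Phi\otimes_SA$ gives the minimal resolution of $\coker\Phi$. Comparison with $P_\bullet$ shows that $V_i$ lies in degree $d+i$, that $r=b_{d+1}$, and that $F$ has rank $b_d-r$. Now use \eqref{eq:betti}.
\end{proof}

Let $Y\in\cL$, and let $N$ be $\kk$ or an object of $\cL$. The $q$-th term of the minimal resolution of $N$ is generated in degree $q$, and $Y$ vanishes in negative degrees. Hence
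\begin{equation}\label{eq:low}
\gExt^q(N,Y)_e=0\ \text{ for }e<-q,\qquad
\gExt^q(N,Y)_{-q}\cong\Hom(\Omega^q(N)(q),Y).
\end{equation}

The rest of the argument depends on the following computation.

\begin{lemma}\label{lem:bass}
If $Y\in\cL$ and $q\geq d$, then $\gExt^q(\kk,Y)\cong\kk(q)^{r(Y)}$. In particular, $\dim\Hom(K,Y)=r(Y)$.
\end{lemma}

\begin{proof}
Put $r=r(Y)$ and $Z=\rho^{-1}(Y)$. Apply $\gHom(\kk,-)$ to the exact sequence $0\to Y\to A(1)^r\to Z(1)\to0$. By \eqref{eq:gor}, we obtain an exact sequence
\[
0\to\gExt^d(\kk,Y)\to\kk(d)^r\xrightarrow{\alpha}\gExt^d(\kk,Z)(1)\to\gExt^{d+1}(\kk,Y)\to0.
\]
Thus $\gExt^d(\kk,Y)$ is concentrated in degree $-d$. The same is then true of $\gExt^d(\kk,Z)$, so $\alpha=0$ for degree reasons. This proves the case $q=d$. Together with \eqref{eq:gor}, it also gives $\gExt^{q+1}(\kk,Y)\cong\gExt^q(\kk,Z)(1)$ for all $q\geq d$, and we conclude by induction. The last claim follows from \eqref{eq:low}.
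\end{proof}

\begin{proposition}\label{prop:key}
We have $\sum_{X\in\Sigma}r(X)^2\leq2^d$, with equality if and only if $A$ is isolated. In that case, the following hold.
\begin{enumerate}
\item For $X,Y\in\Sigma$ and $q>0$, the space $\gExt^q(X,Y)$ is $\kk(q)$ if $Y\cong\rho^q(X)$, and is zero otherwise.
\item Every Cohen--Macaulay module is a direct sum of shifts of $A$ and of members of $\Sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Schur's lemma and Lemma~\ref{lem:bass}, the largest semisimple quotient of $K$ in $\cL$ is $\bigoplus_{X\in\Sigma}X^{r(X)}$. Since $r(K)=2^d$, the inequality follows, and equality holds exactly when $K$ is semisimple in $\cL$.

Suppose that $A$ is isolated. We claim that
\begin{equation}\label{eq:high}
\gExt^q(X,Y)_e=0\quad\text{for }X,Y\in\cL,\ q>0,\ e>-q.
\end{equation}
Dimension shifting gives $\gExt^q(X,Y)_e\cong\gExt^{q+1}(\rho^{-1}(X),Y)_{e-1}$. We may therefore assume that $q$ exceeds both $d$ and the global dimension of $\qgr(A)$. The composition factors of $X/X_{\geq s}$ are modules $\kk(-j)$ with $j\geq0$, and
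\[
\Ext^q(\kk(-j),Y(e))=\gExt^q(\kk,Y)_{e+j}=0
\]
by Lemma~\ref{lem:bass}. So $\Ext^q(X,Y(e))\to\Ext^q(X_{\geq s},Y(e))$ is injective for every $s$. The direct limit of the targets is zero by \eqref{eq:AZ}, which proves \eqref{eq:high}.

Statement (1) follows from \eqref{eq:low}, \eqref{eq:high} and Schur's lemma. By \eqref{eq:high}, we also have $\Ext^1(X(-b),Y(-a))=0$ for $X,Y\in\cL$ and $b\geq a$. Hence the filtration in Lemma~\ref{lem:filt}(2) splits, which is (2). The case $a=b=0$ shows that every object of $\cL$ is semisimple, so equality holds.

Conversely, suppose that $K$ is semisimple, so that every $X\in\Sigma$ is a summand of $K$. By \eqref{eq:AZ}, each $\pi A(j)$ has injective dimension at most $d$. The exact sequence
\[
0\to\pi K(-d)\to\pi P_{d-1}\to\dots\to\pi P_0\to0
\]
then bounds the injective dimension of each $\pi K(j)$ by $2d$. The bound passes to shifts of members of $\Sigma$, and so to all Cohen--Macaulay modules by Lemma~\ref{lem:filt}(2). Finally, it passes to every module in $\gr(A)$, since each has a finite resolution by Cohen--Macaulay modules. Thus $A$ is isolated.
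\end{proof}

\section{Cluster tilting for noncommutative isolated quadric hypersurface singularities}\label{sec:ct}

The functor $\rho$ permutes the finite set $\Sigma$. For $m=d-1$, the following criterion is due to Chen, Li, and Wu \cite[Prop.~1.3]{CLW26}. We derive it from Proposition~\ref{prop:key} by the same combinatorial argument.

\begin{lemma}\label{lem:orbit}
Let $A$ be isolated. Then $A$ has a graded $m$-cluster tilting module if and only if $m$ divides the length of each $\rho$-orbit in $\Sigma$.
\end{lemma}

\begin{proof}
A cluster tilting module $M$ has $A\in\add(M)$. By Proposition~\ref{prop:key}(2), it therefore suffices to consider $M=A\oplus\bigoplus_{X\in I}X$ with $I\subseteq\Sigma$. By Proposition~\ref{prop:key} and the Krull--Schmidt theorem, this module is $m$-cluster tilting exactly when, for every $Y\in\Sigma$,
\[
Y\in I\iff\rho^{-q}(Y)\notin I\text{ for }0<q<m
\iff\rho^{q}(Y)\notin I\text{ for }0<q<m.
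\]
This says that $I$ meets every orbit, and that each member of $I$ first returns to $I$ after exactly $m$ steps. Such a subset exists if and only if $m$ divides every orbit length.
\end{proof}

We now construct a singularity with the longest possible orbit.

\begin{example}\label{ex:cycle}
Let $R=\kk\langle x_1,\dots,x_d\rangle/(x_ix_j+x_jx_i)_{i<j}$, and let $\varepsilon$ be its automorphism $x_i\mapsto-x_i$. Put $\delta(x_1)=0$ and $\delta(x_{i+1})=-x_i^2$. These elements are central in $R$, so the rule $\delta(ab)=\delta(a)b+\varepsilon(a)\delta(b)$ gives
\[
\delta(x_ix_j+x_jx_i)=[\delta(x_i),x_j]+[\delta(x_j),x_i]=0\quad\text{for all }i,j.
\]
Thus $\delta$ extends to an $\varepsilon$-derivation of $R$ that kills each $x_i^2$. In the Ore extension $S=R[x_0;\varepsilon,\delta]$, we have
\[
x_0x_1+x_1x_0=0,\qquad x_0x_{i+1}+x_{i+1}x_0=-x_i^2\quad(1\leq i<d).
\]
As an iterated graded Ore extension of $\kk$ in $d+1$ variables of degree one, $S$ is a domain and a quantum polynomial algebra of dimension $d+1$ (see \cite[Prop.~2]{AST91}). The elements $x_1^2,\dots,x_d^2$ are central in $S$. So is $x_0^2$, because $[x_0^2,x_i]=[x_0,\delta(x_i)]=0$. Put
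\[
f=x_0^2+x_d^2,\qquad \ell(u)=x_0+ux_1+u^2x_2+u^4x_3+\dots+u^{2^{d-1}}x_d\quad(u\in\kk).
\]
The square of $\ell(u)$ telescopes:
\[
\ell(u)^2=x_0^2+\sum_{i=1}^{d}u^{2^i}x_i^2-\sum_{i=1}^{d-1}u^{2^i}x_i^2=x_0^2+u^{2^d}x_d^2 .
\]

Let $\zeta\in\kk$ be a primitive $2^d$-th root of unity. Define $\tau(x_0)=x_0$ and $\tau(x_i)=\zeta^{-2^{i-1}}x_i$ for $i\geq1$. Then $\tau$ respects the relations of $S$, fixes $f$, and sends $\ell(\zeta u)$ to $\ell(u)$. By Section~\ref{subsec:twist}, $A=S_\tau/(f)$ is a noncommutative quadric hypersurface singularity of dimension $d$. In $S_\tau$, we have
\[
\ell(\zeta^j)*\ell(\zeta^{j+1})=\ell(\zeta^j)^2=f\quad\text{for all }j\in\ZZ.
\]
Hence the modules $X_j=A/\ell(\zeta^j)A$, for $j\in\ZZ/2^d\ZZ$, lie in $\cL$ and satisfy $\rho(X_j)\cong X_{j+1}$. They are simple in $\cL$, since $r(X_j)=1$. They are pairwise non-isomorphic, since the annihilator of $(X_j)_0$ in $A_1$ is the line spanned by $x_0+\zeta^jx_1+\cdots$.

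These modules already contribute $2^d$ to the sum in Proposition~\ref{prop:key}. So $A$ is isolated, and $\Sigma$ is a single orbit of length $2^d$.
\end{example}

\begin{theorem}\label{thm:main}
For $d\geq2$ and $m\geq1$, the following are equivalent.
\begin{enumerate}
\item Some noncommutative isolated quadric hypersurface singularity of dimension $d$ has a graded $m$-cluster tilting module.
\item $m$ divides $2^d$.
\end{enumerate}
For $m=d-1$, they hold if and only if $d=2^n+1$ with $n\geq0$.
\end{theorem}

\begin{proof}
\textit{(1)$\Rightarrow$(2).} The function $r$ is constant on $\rho$-orbits, and $m$ divides every orbit length by Lemma~\ref{lem:orbit}. So $m$ divides $\sum_{X\in\Sigma}r(X)^2=2^d$.

\textit{(2)$\Rightarrow$(1).} Apply Lemma~\ref{lem:orbit} to Example~\ref{ex:cycle}.

Finally, $d-1<2^d$, so $d-1$ divides $2^d$ exactly when it is a power of $2$.
\end{proof}

\section{Classification of noncommutative isolated quadric surface singularities}\label{sec:surface}

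Let $A$ be isolated with $d=2$. Being Koszul, $A$ is defined by a space of quadratic relations $\cR\subseteq A_1\otimes A_1$. By Proposition~\ref{prop:key}, $\Sigma$ consists of the indecomposable non-free Cohen--Macaulay modules generated in degree $0$, so it depends only on the graded algebra $A$. Choose a linear factorization $\Phi^X$ for each $X\in\Sigma$. Since $\sum r(X)^2=4$, the matrices $\Phi^X_0$ have four entries in total.

\begin{lemma}\label{lem:pres}
\leavevmode
\begin{enumerate}
\item The entries of the $\Phi_0^X$ span $A_1$. The entries of the products $\Phi^X_0\Phi^X_1$, computed in $A_1\otimes A_1$, span $\cR$.
\item Up to a scalar, there is exactly one nontrivial relation $\sum_X\tr(B^X\Phi_0^X)=0$ with scalar matrices $B^X$. In this relation, every $B^X$ is invertible.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\fm=A_{\geq1}$. Since $d=2$, we have $\gHom(\fm,Y)\cong Y$ for $Y\in\CM(A)$. Hence
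\begin{equation}\label{eq:m}
\Hom(\fm(1),Y)=0\quad\text{if }Y=A\text{ or }Y\in\cL.
\end{equation}

(1) The object $\rho^{-2}(K)$ is semisimple, so it has a factorization $\Theta$ of rank $4$ that is a direct sum of copies of the $\Phi^X$. Work modulo $f$. Then $\Omega^2(\kk)$ is isomorphic to the image of $\Theta_1$ in $A(-1)^4$. It is also the kernel of $\partial\colon A(-1)^3\to A$, where the row $\partial$ lists a basis of $A_1$.

The functor $\gExt^1(-,A)$ vanishes on $\coker\Theta_1$ and on $\coker\Theta_0$. So the identity of $\Omega^2(\kk)$ extends to a map $P\colon A(-1)^4\to A(-1)^3$, and $\partial P=u\Theta_0$ for some $u\colon A^4\to A$. Both $P$ and $u$ are scalar matrices, and the columns of $P\Theta_1$ generate $\ker\partial$.

A nonzero row vector annihilating $P$ would induce a nonzero map $\fm\to A(-1)$, contrary to \eqref{eq:m}. So $P$ has rank $3$, and the entries of $u\Theta_0$ span $A_1$. Moreover, $(\ker\partial)_2$ is identified with $\cR$, so the entries of $\partial P\Theta_1=u\Theta_0\Theta_1$, computed in $A_1\otimes A_1$, span $\cR$. They are linear combinations of the entries of the $\Phi^X_0\Phi^X_1$, which themselves lie in $\cR$.

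(2) The first claim holds because $\dim A_1=3$. Suppose that $B^Xc=0$ for some $X$ and some column $c\neq0$. Let $e_j$ be the standard generators of $Y=\rho(X)$, so that $\sum_je_j(\Phi^X_1)_{jk}=0$ for all $k$. Send $(\Phi^X_0)_{ij}$ to $c_ie_j$, and send the entries of $\Phi_0^{X'}$ to $0$ for $X'\neq X$. This respects the linear relation, so it defines a nonzero map $A_1\to Y_0$. By (1), the induced map $A_1\otimes A\to Y$ kills $\cR$. As $\fm=(A_1\otimes A)/\cR A$, this contradicts \eqref{eq:m}.
\end{proof}

Put $\Xi=\left(\begin{smallmatrix}x&y\\z&-x\end{smallmatrix}\right)$, and define
\begin{align*}
Q(g)&=\kk\langle x,y,z\rangle/(\text{entries of }\Xi g\Xi)&&\text{for }g\in\PGL_2(\kk),\\
Q(g)&=\kk\langle y_1,\dots,y_4\rangle/\bigl(y_1+\dots+y_4,\ y_iy_{g(i)}\ (1\leq i\leq4)\bigr)&&\text{for }g\in\fS_4.
\end{align*}

\begin{theorem}\label{thm:surface}
Up to graded isomorphism, the noncommutative isolated quadric surface singularities are exactly the algebras $Q(g)$. Moreover, $Q(g)\cong Q(g')$ if and only if $g$ and $g'$ are conjugate elements of the same group.
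\end{theorem}

\begin{proof}
A linear change of generators shows that conjugate elements give isomorphic algebras. We next show that each singularity $A$ is isomorphic to $Q(g)$ for a conjugacy class that is an invariant of $A$. Since $\sum r(X)^2=4$, there are two cases.

Suppose that $\Sigma$ consists of four modules $X_i=A/y_iA$ with $y_i\in A_1$. Define $g\in\fS_4$ by $\rho(X_i)\cong X_{g(i)}$. Its conjugacy class is an invariant of $A$, and $\Phi_1^{X_i}$ is a nonzero multiple of $y_{g(i)}$. By Lemma~\ref{lem:pres}(2), we may rescale the $y_i$ so that their sum is zero. Then $A\cong Q(g)$ by Lemma~\ref{lem:pres}(1).

Otherwise, $\Sigma=\{X\}$ with $r(X)=2$. By Lemma~\ref{lem:pres}, $B^X\Phi_0^X$ is a presentation matrix of $X$ of the form $\Xi$, where $x,y,z$ is a basis of $A_1$. Since $\rho(X)\cong X$, we have $\Phi_1^X=g\Xi h$ for some $g,h\in\GL_2(\kk)$. Hence $A\cong Q(g)$.

In this case, any other minimal presentation matrix of $X$ is $p\Xi p'$ with $p,p'\in\GL_2(\kk)$, and it is traceless only if $p'p$ is scalar. So $A$ determines $\Xi$ up to scaling and conjugation. If $\Xi g'\Xi=0$ in $A$, then exactness gives $g'\Xi=g\Xi h'$ for a scalar matrix $h'$. Thus $g^{-1}g'$ induces an endomorphism of $X$, and is scalar by Schur's lemma. So the conjugacy class of $g$ in $\PGL_2(\kk)$ is an invariant of $A$.

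It remains to realize every class. As in \cite[Sec.~5.2]{CLW26}, we twist two central quadrics. In both cases, we put $A=S_\tau/(f)$.

For $g\in\PGL_2(\kk)$, take $S=\kk[x,y,z]$ and $f=x^2+yz$, so that $\Xi^2=fI_2$. The rule $\tau(\Xi)=g^{-1}\Xi g$ defines an automorphism fixing $f$. Over $S_\tau$, the matrices $g^j\Xi g^{-j}$ form a linear factorization of rank $2$. Its cokernel is simple in $\cL$, because $f$ is not a product of two linear forms. So $A$ is isolated by Proposition~\ref{prop:key}. Its invariant is the class of $g$, since $\Xi*g\Xi=0$ in $A$.

For $g\in\fS_4$, take $S=\kk\langle x,y,z\rangle/(xy+yx,xz+zx,yz+zy)$ and $f=x^2+y^2+z^2$. The four forms
\[
y_1=x+y+z,\quad y_2=x-y-z,\quad y_3=-x+y-z,\quad y_4=-x-y+z
\]
are pairwise non-proportional, span $S_1$, have sum zero, and have square $f$. The linear map $\tau\colon y_{g(i)}\mapsto y_i$ permutes the half-sums $(y_i+y_j)/2$ for $i<j$, which are $\pm x,\pm y,\pm z$. It therefore extends to an automorphism of $S$ fixing $f$. Since $y_i*y_{g(i)}=f$, the modules $A/y_iA$ are four distinct members of $\Sigma$, and $\rho$ permutes them by $g$. Again $A$ is isolated by Proposition~\ref{prop:key}, and its invariant is the class of $g$.
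\end{proof}

\end{document}
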